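\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Cyclic covers of rational homology projective planes]{Cyclic covers and the number of singular points on rational homology projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 14J17, 14J28; Secondary 14E20}

\keywords{rational homology projective plane, quotient singularity, cyclic cover, even set of nodes, Enriques surface}

\begin{abstract}
A rational homology projective plane is a normal projective complex surface with Betti numbers $1,0,1,0,1$. Hwang and Keum proved that if such a surface has quotient singularities and nef canonical class, then either it has at most $4$ singular points, or it is obtained from an Enriques surface by contracting a configuration of type $3A_1\oplus 2A_3$. We give a short proof, based on the observation that a cyclic cover which is \'etale over the smooth locus has at most $3$ branch points.

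The proof does not depend on the sign of the canonical class, so it also gives Belousov's theorem on log del Pezzo surfaces of Picard number $1$.
\end{abstract}

\maketitle

\section{Introduction}

By a rational homology projective plane we mean a normal projective complex surface whose Betti numbers are those of $\mathbb{C}\mathbb{P}^2$. Let $S$ be such a surface, with quotient singularities. The orbifold Bogomolov-Miyaoka-Yau inequality shows at once that $S$ has at most $6$ singular points, and $6$ is easily excluded. Koll\'ar \cite{Kollar} asked for the surfaces with $5$ singular points. The answer was found by Hwang and Keum \cite[Theorem 1.1]{HK} when $K_S$ is nef, and by Belousov \cite{B1}, \cite{B2} when $-K_S$ is ample. The purpose of this paper is to give one short proof of both results.

\begin{theorem}\label{main}
Let $S$ be a rational homology projective plane with quotient singularities. If $S$ has more than $4$ singular points, then it has exactly $5$, they are of type $3A_1\oplus 2A_3$, and the minimal resolution of $S$ is an Enriques surface.
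\end{theorem}

The exceptional case does occur, see Example \ref{ex}.

Apart from textbook results, the only input is the inequality $e_{orb}(S)\geq 0$ (Theorem \ref{bmy}), which is also the starting point of the earlier proofs. This inequality allows four nodes, i.e. points of type $A_1$, together with a completely arbitrary fifth point. That infinite family is the main difficulty. In \cite{HK} it is cut down by means of the stronger inequality $K_S^2\leq 3e_{orb}(S)$, Hirzebruch-Jung continued fractions, singularities of class $T$, and a computation of $K_S^2$ for all non-cyclic singularities. The remaining cases, still infinite in number, are excluded by $3$-adic invariants of quadratic forms and an argument with K3 surfaces. In \cite{B2} the same family is treated by the minimal model program and an analysis of $\mathbb{P}^1$-fibrations. None of this is needed here.

Our proof runs as follows. A cyclic cover of $S$ which is \'etale over the smooth locus has no odd cohomology. Since $e(S)=3$, it has at most $3$ branch points (Proposition \ref{three}). On the other hand, a relation modulo $2$ among the exceptional curves over the nodes would give such a cover with at least $4$ branch points. So there is no such relation, and linear algebra over $\mathbb{F}_2$ yields
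\[
\#\{\text{nodes of }S\}\leq 1+\sum_{p}t_p
\]
(Proposition \ref{nodes}). Here $p$ runs over the other singular points, and $t_p\leq 2$ is the corank modulo $2$ of the intersection matrix of $p$. This excludes the whole infinite family. For the orders of the local fundamental groups it leaves only $(2,2,3,3,3)$ and $(2,2,2,4,4)$, and each of these is settled by one determinant.

Several of the ideas come from earlier work. The method of finding even sets of nodes by linear algebra modulo $2$, and then studying the irregularity of the associated covers, is due to Beauville \cite{Be}. For its use on surfaces with $p_g=0$ see Dolgachev, Mendes Lopes and Pardini \cite{DMP}, and for related results see \cite{CCM} and \cite{Keum}. Lemma \ref{b1} is a variant of the classical theorem of de Franchis on irregular double covers. Products of eigenforms are used in a similar way in \cite[\S3.5]{BRR}. An even set of four nodes appears in \cite[\S7]{HK}, for the single configuration $4A_1\oplus D_5$ on an Enriques surface, and Jo and Park \cite{JP} use cyclic covers for symplectic orbifolds with rational double points. The determinant argument (Lemma \ref{square} and Proposition \ref{type}) is taken from \cite[\S3, \S4]{HK}, and is proved again below. Our contribution is to combine Propositions \ref{three} and \ref{nodes} into an argument that works for all singularity types and all Kodaira dimensions at once.

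The paper \cite{HK} also contains differentiable and symplectic variants of its main theorem. We do not reprove those, since Lemma \ref{b1} uses Hodge theory. In fact Proposition \ref{nodes} fails for smooth orbifolds, as the example of type $4A_1\oplus D_4$ in \cite{JP} shows.

In \S2 and \S3 we fix notation and recall standard facts. The two main steps are in \S4 and \S5. In \S6 we determine the singularities, and in \S7 we identify the minimal resolution and give an example.

All varieties are defined over $\mathbb{C}$.

\section{Quotient singularities}

Let $X$ be a normal projective surface with quotient singularities, and $X'\to X$ its minimal resolution. Near a singular point $p$, the surface $X$ is isomorphic to $\mathbb{C}^2/G_p$, where the local fundamental group $G_p\subset GL(2,\mathbb{C})$ is finite and acts freely outside the origin. The only possible involution in $G_p$ is $-1$. Hence $|G_p|=2$ if and only if $p$ is a node. Moreover $G_p$ is cyclic if $|G_p|<8$, because the two non-cyclic groups of order less than $8$ have three involutions each.

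We use the following description of the resolution \cite{Brieskorn}. The curves over $p$ are smooth rational curves meeting transversally, and their intersection matrix $M_p$ is negative definite. If $G_p$ is cyclic, their dual graph is a chain and $|\det M_p|=|G_p|$. Otherwise it is a star with three arms.

In particular, the exceptional set $E\subset X'$ has $H^1(E,\mathbb{R})=0$, and the restriction $H^2(X',\mathbb{R})\to H^2(E,\mathbb{R})$ is onto. The cohomology sequence of $(X',E)$ therefore gives
\begin{equation}\label{coh}
b_1(X)=b_3(X)=2q(X'),\qquad H^2(X,\mathbb{R})\cong E^{\perp}\subset H^2(X',\mathbb{R}),
\end{equation}
where $E^\perp$ is the orthogonal complement of all exceptional curves, and the isomorphism is the pull-back.

\begin{definition}
We write $t_p$ for the dimension over $\mathbb{F}_2$ of the kernel of $M_p$ modulo $2$.
\end{definition}

\begin{lemma}\label{corank}
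We always have $t_p\leq 2$. If $G_p$ is cyclic, then $t_p\leq 1$, with equality only if $|G_p|$ is even.
\end{lemma}

\begin{proof}
A vector $x$ in the kernel satisfies, at each vertex $v$ of the dual graph,
\[
(E_v^2)\,x_v+\sum_{w\text{ adjacent to }v}x_w=0.
\]
So if $x$ vanishes at $v$ and at all but one of the neighbours of $v$, it vanishes at the last neighbour too. It follows that $x=0$ as soon as $x$ vanishes at one end of a chain, or at the ends of two arms of a star. Finally, $t_p=0$ if $\det M_p$ is odd.
\end{proof}

\section{The orbifold Euler characteristic}

From now on, $S$ is a rational homology projective plane with quotient singularities, $S^0$ is its smooth locus, and $f:S'\to S$ is its minimal resolution. Let $E_1,\ldots,E_n$ be the exceptional curves and $M=\bigoplus M_p$ their intersection matrix.

The space $H^2(S,\mathbb{R})$ is spanned by an ample class. Hence either $K_S$ is nef or $-K_S$ is ample, and
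\begin{equation}\label{pos}
\eta^2>0\quad\text{for every non-zero }\eta\in H^2(S,\mathbb{R}).
\end{equation}
By \eqref{coh}, $q(S')=0$, and the unimodular lattice
\[
\Lambda:=H^2(S',\mathbb{Z})/\mathrm{torsion}
\]
has rank $n+1$. Since $H^2(S',\mathbb{R})$ is spanned by divisors, $p_g(S')=0$, and Noether's formula reads
\begin{equation}\label{noether}
K_{S'}^2=9-n.
\end{equation}

\begin{theorem}[\cite{Miyaoka}, \cite{Megyesi}, \cite{KM}]\label{bmy}
For a rational homology projective plane $S$ with quotient singularities,
\[
e_{orb}(S):=3-\sum_{p\in Sing(S)}\Big(1-\frac{1}{|G_p|}\Big)\geq 0.
\]
\end{theorem}

For $K_S$ nef this follows from the orbifold Bogomolov-Miyaoka-Yau inequality $K_S^2\leq 3e_{orb}(S)$. For $-K_S$ ample it is \cite[Corollary 9.2]{KM}.

\begin{lemma}\label{square}
The number $|\det M|\cdot K_S^2$ is the square of an integer, possibly $0$.
\end{lemma}

\begin{proof}
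The class $f^*K_S$ is orthogonal to the $E_i$, and differs from $K_{S'}$ by a rational combination of them. So the Gram determinant of $E_1,\ldots,E_n,K_{S'}$ is $\det M\cdot K_S^2$. As $\Lambda$ is unimodular of rank $n+1$, the Gram determinant of any $n+1$ of its vectors is a square up to sign. Finally $K_S^2\geq 0$ by \eqref{pos}.
\end{proof}

\section{Cyclic covers}

Let $\mu\subset\mathbb{C}^*$ be the group of all roots of unity, and let $\chi:H_1(S^0,\mathbb{Z})\to\mu$ be a character. We say that $\chi$ is \emph{ramified} at a singular point $p$ if the induced character $\chi_p:G_p\to\mu$ is non-trivial.

Since $H_1(S^0,\mathbb{Z})$ is finitely generated, the image $G$ of $\chi$ is a finite cyclic group. By the Riemann existence theorem, the connected $G$-cover of $S^0$ defined by $\chi$ extends to a finite morphism
\[
Y\longrightarrow Y/G=S
\]
from a normal projective surface $Y$. Near a point over $p$, the surface $Y$ is isomorphic to $\mathbb{C}^2/\ker\chi_p$, and the stabilizer of this point in $G$ is the image of $\chi_p$. In particular, $Y$ has quotient singularities.

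\begin{lemma}\label{b1}
$b_1(Y)=b_3(Y)=0$.
\end{lemma}

\begin{proof}
The group $G$ acts on the minimal resolution $Y'$ of $Y$. By \eqref{coh} we must show that $q(Y')=0$. If not, there is a holomorphic $1$-form $\omega\neq 0$ on $Y'$ which is an eigenvector for the cyclic group $G$. Put
\[
\eta=[\,i\,\omega\wedge\bar\omega\,]\in H^2(Y',\mathbb{R}).
\]
This class is $G$-invariant, because the eigenvalues have absolute value $1$. It is orthogonal to the exceptional curves, because $\omega$ restricts to zero on a rational curve. By \eqref{coh}, $\eta$ is the pull-back of a class in $H^2(Y,\mathbb{R})^G=H^2(S,\mathbb{R})$. Now $\omega\wedge\omega=0$ gives $\eta^2=0$, so $\eta=0$ by \eqref{pos}. This is absurd, since $\int_{Y'} i\,\omega\wedge\bar\omega\wedge\kappa>0$ for a K\"ahler form $\kappa$.
\end{proof}

\begin{proposition}\label{three}
A character $\chi:H_1(S^0,\mathbb{Z})\to\mu$ is ramified at no more than $3$ points.
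\end{proposition}

\begin{proof}
Let $r$ be the number of these points. For a complex representation $V$ of $G\subset\mathbb{C}^*$, let $V_\chi$ be the subspace on which every $g\in G$ acts as the scalar $g$. The functor $V\mapsto V_\chi$ is exact.

Triangulate $S$ so that the singular points are vertices, and lift the cells to $Y$. The cells over a simplex of $S$ span a summand $\mathbb{C}[G/H]$ of the cellular chain groups of $Y$, where $H$ is their stabilizer. The space $\mathbb{C}[G/H]_\chi$ has dimension $1$ if $H$ is trivial, and is zero otherwise. The latter happens exactly for the $r$ vertices at which $\chi$ is ramified. Thus
\[
\sum_{j}(-1)^j\dim H_j(Y,\mathbb{C})_\chi=e(S)-r=3-r.
\]
By Lemma \ref{b1}, the left-hand side is non-negative.
\end{proof}

\section{Intersection forms modulo 2}

Let $a$ be the number of nodes of $S$. We number the exceptional curves so that $E_1,\ldots,E_a$ are the $(-2)$-curves over the nodes.

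\begin{lemma}\label{indep}
The classes of $E_1,\ldots,E_a$ are linearly independent in $\Lambda/2\Lambda$.
\end{lemma}

\begin{proof}
Otherwise, after renumbering, $E_1+\cdots+E_k=2L$ in $\Lambda$ for some $1\leq k\leq a$. Then $L^2=-k/2$ and $K_{S'}\cdot L=0$. Since $L^2\equiv K_{S'}\cdot L \pmod 2$, the number $k$ is divisible by $4$. So $k\geq 4$.

By duality, $H_2(S',S^0;\mathbb{Z})\cong H^2(\bigcup E_j,\mathbb{Z})=\mathbb{Z}^n$, and the homology sequence of the pair $(S',S^0)$ becomes
\[
H_2(S',\mathbb{Z})\overset{\alpha}{\longrightarrow}\mathbb{Z}^n\overset{\partial}{\longrightarrow}H_1(S^0,\mathbb{Z}).
\]
Here $\alpha(c)=(c\cdot E_1,\ldots,c\cdot E_n)$, and $\partial$ sends the $j$-th basis vector to a small loop $\gamma_j$ around $E_j$. The character $x\mapsto(-1)^{x_1+\cdots+x_k}$ of $\mathbb{Z}^n$ is trivial on the image of $\alpha$, because $c\cdot(E_1+\cdots+E_k)=2\,c\cdot L$. So it descends to the image of $\partial$. As $\mu$ is divisible, it then extends to a character $\chi:H_1(S^0,\mathbb{Z})\to\mu$. We have $\chi(\gamma_1)=\cdots=\chi(\gamma_k)=-1$, so $\chi$ is ramified at $k\geq 4$ nodes. This contradicts Proposition \ref{three}.
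\end{proof}

\begin{proposition}\label{nodes}
Let $t$ be the sum of the numbers $t_p$ over the singular points of $S$ other than nodes. Then $a\leq t+1$.
\end{proposition}

\begin{proof}
The intersection form on $\Lambda/2\Lambda\cong\mathbb{F}_2^{\,n+1}$ is non-degenerate. The span $N$ of $E_1,\ldots,E_a$ satisfies $N\subset N^\perp$, and has dimension $a$ by Lemma \ref{indep}. So the form on $N^\perp$ factors through the space $N^\perp/N$, of dimension $n+1-2a$. The curves $E_{a+1},\ldots,E_n$ lie in $N^\perp$, and their intersection matrix has rank $n-a-t$ modulo $2$. Hence
\[
n-a-t\leq n+1-2a. \qedhere
\]
\end{proof}

\section{Case: $S$ with more than four singular points}

In this section we assume that $S$ has at least $5$ singular points.

\begin{lemma}\label{orders}
The orders of the local fundamental groups of $S$ are $(2,2,3,3,3)$ or $(2,2,2,4,4)$.
\end{lemma}

\begin{proof}
Let $b$ be the number of singular points other than nodes, so that $a+b\geq 5$. Proposition \ref{nodes} and Lemma \ref{corank} give $a\leq 2b+1$, hence $b\geq 2$. Theorem \ref{bmy} gives $\frac12a+\frac23b\leq 3$, that is,
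\[
3(a+b)+b\leq 18.
\]
Thus $(a,b)=(2,3)$ or $(3,2)$. In the first case equality holds, so the three points other than nodes all have order $3$.

In the second case, the two orders $m_1,m_2\geq 3$ satisfy $\frac1{m_1}+\frac1{m_2}\geq\frac12$ by Theorem \ref{bmy}. So both are at most $6$, and both groups are cyclic. Proposition \ref{nodes} gives $t\geq 2$, so $m_1$ and $m_2$ are even by Lemma \ref{corank}. Therefore $m_1=m_2=4$.
\end{proof}

\begin{proposition}\label{type}
The singularities of $S$ are of type $3A_1\oplus 2A_3$, and $K_S^2=0$.
\end{proposition}

\begin{proof}
A singular point of order $m=3$ or $4$ is of type $A_{m-1}$ or $\frac1m(1,1)$. Rational double points contribute nothing to $K_S^2-K_{S'}^2$. A point of type $\frac1m(1,1)$ is resolved by one $(-m)$-curve, which has coefficient $(m-2)/m$ in $f^*K_S-K_{S'}$, so it contributes $(m-2)^2/m$. Let $j$ be the number of points of type $\frac13(1,1)$ or $\frac14(1,1)$. We apply \eqref{noether} and Lemma \ref{square} to the two cases of Lemma \ref{orders}.

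\medskip
(1) The case $(2,2,3,3,3)$\\
Here $n=8-j$ and $K_S^2=1+\frac43j$, so $|\det M|\cdot K_S^2=36(4j+3)$. This is never a square.

\medskip
(2) The case $(2,2,2,4,4)$\\
Here $n=9-2j$ and $K_S^2=3j$, so $|\det M|\cdot K_S^2=2^7\cdot 3j$. Since $j\leq 2$, this is a square only for $j=0$.
\end{proof}

\section{Enriques surfaces}

\begin{proposition}\label{enriques}
If $S$ has at least $5$ singular points, then $S'$ is an Enriques surface.
\end{proposition}

\begin{proof}
By Proposition \ref{type} and \eqref{pos}, $K_S$ is numerically trivial and $K_{S'}=f^*K_S$. So $S'$ is a minimal surface of Kodaira dimension $0$ with $p_g=q=0$, that is, an Enriques surface.
\end{proof}

Propositions \ref{type} and \ref{enriques} together prove Theorem \ref{main}.

Hwang and Keum realize the exceptional case on one of Kond\=o's Enriques surfaces \cite[Example III]{Kon}. For completeness we give a direct construction. Dihedral actions of this kind are known from the theory of hyperelliptic threefolds, see \cite{CD}.

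\begin{example}\label{ex}
Consider the abelian surface $A=\mathbb{C}^2/\Gamma$, where
\[
\Gamma=\{(z,w)\in\mathbb{Z}[i]^2\mid \mathrm{Im}(z+w)\text{ is even}\}.
\]
The dihedral group $D$ of the $8$ signed permutation matrices preserves $\Gamma$, and fixes the $2$-torsion point $c=(\frac12+i,\frac12)\in A$. We may therefore define a new action of $D$ on $A$, in which a rotation $g$ acts by $x\mapsto gx$ and a reflection $g$ by $x\mapsto gx+c$. Let $S=A/D$ be the quotient by this action.

The four reflections, with linear parts $(z,-w)$, $(-z,w)$, $(w,z)$, $(-w,-z)$, have no fixed points. Indeed, they add a non-zero constant to the functions
\[
\mathrm{Re}\,z \bmod 1,\quad \mathrm{Re}\,w \bmod 1,\quad \mathrm{Im}(z+w) \bmod 2,\quad \mathrm{Im}(z-w) \bmod 2
\]
on $A$, respectively. The rotation $-1$ has $16$ fixed points. Among them, $|\det(1-\rho)|^2=4$ are fixed by a rotation $\rho$ of order $4$, whose eigenvalues are $\pm i$. These $4$ points form two orbits, and the other $12$ form three. So $S$ has singularities of type $3A_1\oplus 2A_3$, and $K_S$ is numerically trivial. Since $-1\in D$, we have $b_1(S)=b_3(S)=0$. Finally
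\[
e(S)=\frac{e(A)-16}{8}+5=3,
\]
so $b_2(S)=1$, and $S$ is a rational homology projective plane.
\end{example}

\end{document}
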